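\documentclass{article}
\usepackage{theorem,amsmath,amssymb}
\theoremstyle{change}
\newtheorem{theorem}{Theorem.}[subsection]
\newtheorem{lemma}[theorem]{Lemma.}
\newtheorem{proposition}[theorem]{Proposition.}
\newcommand{\Q}{\mathbb Q}\newcommand{\R}{\mathbb R}\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}\newcommand{\A}{\mathbb A}\newcommand{\HH}{\mathbb H}
\newcommand{\SO}{\mathrm{SO}}\newcommand{\GL}{\mathrm{GL}}
\newcommand{\bn}{\mathbf n}\newcommand{\bt}{\mathbf t}\newcommand{\be}{\mathbf e}
\newcommand{\dd}{\mathfrak d}\newcommand{\hgt}{\mathrm{ht}}
\newcommand{\cE}{\mathcal E}\newcommand{\cL}{\mathcal L}
\newcommand{\la}{\langle}\newcommand{\ra}{\rangle}
\newcommand{\qed}{\hspace*{\fill}\rule{1ex}{1ex}}
\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{center}
{\Large Integral representation for $L$-functions for $\SO(2,n)\times\GL_2$\\ and special values in the unbalanced range}

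\vspace{3ex}
\begin{minipage}{75ex}\small
{\sc Abstract.} Let $\Phi$ be a holomorphic cusp form on $\SO(2,n)$ of any level and any vector weight; the case $n=3$ includes Siegel modular forms of degree two. We give an integral representation for $L(s,\Phi\times\tau)$, for every cuspidal representation $\tau$ of $\GL_2$, whose archimedean factor is an explicit product of gamma functions. As an application we prove a Galois equivariant special value result, as predicted by Deligne, when $\tau$ comes from a newform whose weight dominates that of $\Phi$. The weight of $\Phi$ need not be cohomological.
\end{minipage}
\end{center}

\section{Introduction}
Let $V$ be an isotropic quadratic space over $\Q$ of signature $(2,n)$, $n\ge2$. Let $\Phi$ be a holomorphic cuspidal eigenform on $\SO(V)$, and let $\tau$ be a cuspidal, automorphic representation of $\GL_2(\A)$. If $n=3$ and $V$ is split, then $\Phi$ is a Siegel modular form and $L(s,\Phi\times\tau)$ is the $\mathrm{GSp}_4\times\GL_2$ $L$-function represented by Furusawa's integral \cite{Fu}. Pitale and Schmidt \cite{PS} evaluated this integral for $\Phi$ of scalar weight and full level and for every $\tau$. They deduced the algebraicity of one critical value when $\tau$ comes from a newform $\Psi$ of the same weight as $\Phi$.

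Their special value result has since been extended in \cite{PSS}, \cite{Mo} and \cite{LR}, in the range of weights where the period is $\la\Phi,\Phi\ra\la\Psi,\Psi\ra$. For vector weights and holomorphic $\tau$, the archimedean integral at critical points was found up to $\Q^\times$ by Morimoto \cite{Mo}, and exactly by Liu \cite{Li}, who used $p$-adic interpolation. Our first result, Theorem \ref{arch}, is a closed formula for all $s$, all $\tau$, all weights, all Bessel data and all $n$. It contains the archimedean theorem of \cite{PS} and leads to the integral representation in Theorem \ref{global}.

Our main result, Theorem \ref{main}, concerns the unbalanced range, where the weight $l$ of $\Psi$ is large. Let $\chi$ be the character of $\Psi$ and $(k;\lambda)$ the weight of $\Phi$. Let
\begin{equation}\label{range}
 m\in\tfrac{l+n-1}2+\Z,\qquad 1\le m\le\tfrac{l-1}2-\max\big(|k-\tfrac n2|,\;|\lambda_1|+\tfrac n2-1\big).
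\end{equation}
We show that
\[
 \frac{L^S(m,\Phi\times\tau)}{\dd(V)\,\big(i^l\pi^{2m+l-1}G(\chi)\la\Psi,\Psi\ra\big)^{[n/2]+1}}
\]
is algebraic and ${\rm Aut}(\C)$-equivariant. Here $S$ is a large finite set of places, $G(\chi)$ is a Gauss sum, and $\dd(V)$ is $|\det V|^{1/2}$ in even dimension and $1$ in odd dimension. If $\tau$ is not self-dual, all $m$ in (\ref{range}) are covered. If it is self-dual, we obtain $m\ge\frac{n+1}2$ unconditionally, and $m\ge\frac32$ under the weak transfer to $\GL_N$. We do not reach the central point, nor $m=1$ for self-dual $\tau$.

The closest earlier results are those of Furusawa and Morimoto \cite{FM} for definite orthogonal groups, and of Chen \cite{Ch} for sufficiently regular representations of $\GL_N$. To apply either to $\Phi$ one needs a functorial transfer and a cohomological weight. Our theorem has no regularity condition. It applies to holomorphic limits of discrete series in every rank, such as Siegel modular forms of weight two, and for $n=2$ to triple products with factors of weight one.

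The proof identifies the Eisenstein series of Theorem \ref{global}, at $s=m-\frac12$, with a derivative of a coherent cohomology class of degree $n$ on the Shimura variety of $\SO(2,n+1)$. Dually, $\Phi$ defines a class of degree one. A Hecke operator moves this class to the boundary, where it becomes an elliptic cusp form. Serre duality was applied to unbalanced central values by Harris and Kudla \cite{HK}, and Eisenstein classes in coherent cohomology are due to Harris and Zucker \cite{HZ}. The use of Hecke operators goes back to \cite{H1}. Eisenstein series of the kind used here are studied in scalar weight in \cite{MS}.

Sect.\ 2 contains definitions, Sect.\ 3 the archimedean theory and the integral representation, and Sect.\ 4 the application.

\section{General setup}
\subsection{Orthogonal modular forms}
Write $V=\Q e_1\oplus U\oplus\Q e_{-1}$, with $e_{\pm1}$ isotropic, $(e_1,e_{-1})=1$, and $U$ of signature $(1,n-1)$. Let $H=\SO(V)$. For $u\in U$ let $\bn(u)\in H$ be the unipotent element which fixes $e_1$, is trivial on $e_1^\perp/e_1$, and sends $e_{-1}$ to $e_{-1}+u-\frac12(u,u)e_1$. Let $\bt(a)$ multiply $e_{\pm1}$ by $a^{\pm1}$. We write $r_u$ for the reflection in $u$, and $\be(x)=e^{2\pi ix}$. Let $\psi$ be the character of $\A_f$ equal to $\be(-x)$ on $\Q$. Coordinates, determinants and Lebesgue measures refer to $\Q$-bases. Compact open subgroups are given rational volume.

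Let $\mathfrak h=\{z=x+iy\in U_\C:(y,y)>0\}$ and $Z(z)=\bn(z)e_{-1}$. The group $H(\R)$ acts by $hZ(z)=j(h,z)Z(hz)$. Identifying $Z(z)^\perp/Z(z)$ with $U_\C$ through $\bn(z)$, we obtain a second automorphy factor $J(h,z)\in\SO(U_\C)$. Let $\rho_\lambda$ be the irreducible representation of $\SO(U_\C)$ of highest weight $\lambda$. We realize it in a tensor power of $U_\C$, over a field of degree at most two. The action in weight $(k;\lambda)$ is
\[
 (F|h)(z)=j(h,z)^{-k}J(h,z)^{-1}F(hz).
\]
As usual, functions of weight $(k;\lambda)$ on $\mathfrak h$ are identified with $\rho_\lambda$-valued functions on $H(\R)$. If $(\xi,\xi)>0$, and $w_0$ exchanges $e_1$ with $-e_{-1}$ and acts on $U$ by $r_\xi$, then
\begin{equation}\label{inv}
 (F|w_0)(z)=\big(\tfrac12(z,z)\big)^{-k}\,r_zr_\xi\,F\big(2r_\xi z/(z,z)\big).
\end{equation}

Modular forms are $H(\Q)$-invariant functions on $\mathfrak h\times H(\A_f)$, holomorphic in $z$ and invariant under an open subgroup; see \cite{Ma}. With the positive definite form $\la v,v'\ra_y=(v,(-r_y)\bar v')$ on $\rho_\lambda$, the Petersson product is
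\[
 \la F,\Phi\ra=\int_{H(\Q)\backslash\mathfrak h\times H(\A_f)}\la F,\Phi\ra_y\,(y,y)^{k-n}\,dx\,dy\,dh.
\]
On each component of $\mathfrak h$ we have $\Phi(z,h)=\sum_\xi a_\Phi(\xi,h)\be((\xi,z))$. Let $\sigma\in{\rm Aut}(\C)$ act on roots of unity through $u_\sigma\in\hat\Z^\times$. By the $q$-expansion principle \cite{H2}, there is a modular form $\Phi^\sigma$ with values in $\sigma(\rho_\lambda)$ and
\begin{equation}\label{gal}
 a_{\Phi^\sigma}(\xi,h)=\sigma\big(a_\Phi(\xi,\bt(u_\sigma)^{-1}h)\big).
\end{equation}
Put $\sigma'(x)=\overline{\sigma(\bar x)}$. The standard Euler factors of a unitary representation have real coefficients. Hence a cuspidal eigenform $\Phi$ has the same $L$-function as $\bar\Phi$, and $\Phi^{\sigma'}$ has the same $L$-function as $\Phi^\sigma$.

\subsection{The Bessel subgroup}\label{bessel}
Fix $\xi\in U$ with $N=(\xi,\xi)>0$. Let $\mathcal C$ be the component of $\{(y,y)>0\}$ containing $\xi$. Let $W=\xi^\perp\subset U$, $T=\SO(W)$ and $R=T\,\bn(U)$. Note that
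\begin{equation}\label{disc}
 |\det U|^{1/2}N^{n/2}\in\Q^\times\dd(V)\dd(W).
\end{equation}
The restriction of $\rho_\lambda$ to $T$ is the multiplicity free sum of the $\rho_\mu$ with $\mu$ interlacing $\lambda$. Put
\[
 a_0=k-\tfrac n2,\qquad a_i=|\lambda_i|+\tfrac n2-i\quad(1\le i\le\tfrac n2),\qquad
 c_i=|\mu_i|+\tfrac{n-1}2-i\quad(1\le i\le\tfrac{n-1}2).
\]
We realize an automorphic representation $\Lambda$ of $T$ of weight $\mu$ on $T(\Q)$-equivariant functions $T(\A_f)\to\rho_\mu$. Applying $\sigma$ to their values gives $\Lambda^\sigma$.

If $\Phi\neq0$ is a cusp form, then $a_\Phi(\xi,h_0)\ne0$ for some such $\xi$ and some $h_0$. The function $t\mapsto a_\Phi(\xi,th_0)$ then has a non-zero component in some irreducible $\Lambda$. We call $(\xi,\Lambda)$ a \emph{Bessel datum} for $\Phi$.

\subsection{Parabolic induction}\label{induction}
Let $V'=V\oplus\Q\epsilon$ with $(\epsilon,\epsilon)=-N$, and define $U'$ and $W'$ in the same way. Let $G=\SO(V')$, with domain $\HH\supset\mathfrak h$, and let $T'=\SO(W')$. The vectors $e_{\pm2}=\xi\pm\epsilon$ are isotropic. Let $P$ be the stabilizer of the plane with basis $e_1,-e_2$. Its Levi subgroup is $\GL_2\times T$, and $\delta_P=|\det|^n$. Let $\tau$ have central character trivial on $\R_{>0}$, and put
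\[
 I(s)={\rm Ind}_P^G\big(\tau|\det|^s\otimes\Lambda\big).
\]
We realize the finite part $I_f(s)$ on the smooth functions $a:G(\A_f)\to\rho_\mu$ such that, for each $g$, the function $(A,t)\mapsto|\det A|^{-s-n/2}a(Atg)$ lies in $\mathcal W(\tau_f,\psi)\otimes\Lambda$. Here $\mathcal W$ denotes the Whittaker model.

For $z\in\HH$ put $z^*=(e_2,z)$, $y^*=(e_2,y)$ and $\hgt(z)=(y,y)/y^*$. Let $p\in P(\R)$ have Levi component $(A,t)$, and let $(c,d)$ be the bottom row of $A$. The contraction of $e_1\wedge e_2$ with $Z(z)$ is $\pm\bn(z)e_2$. It follows that
\begin{equation}\label{Paction}
 (pz)^*=Az^*,\quad j(p,z)=\frac{cz^*+d}{\det A},\quad J(p,z)e_2=(cz^*+d)e_2,\quad\hgt(pz)=\det(A)\hgt(z),
\end{equation}
and that $J(p,z)$ acts on $e_2^\perp/e_2=W_\C$ by $t$.

Let $\nu=(\nu_1,\mu)$ be a dominant weight of $\SO(U')$. The \emph{top space} of $\rho_\nu$ is the subspace fixed by the unipotent radical of the stabilizer of $\C e_2$. We identify it with $\rho_\mu$. Each of $\SO(U_\C)$ and $T'(\C)$ has a dense orbit on the isotropic lines of $U'_\C$, so the translates of the top space under either group span $\rho_\nu$. Consequently, \emph{the top space projects injectively to each constituent of $\rho_\nu$ under either group.}

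Let $W^{(0)}$ be a Whittaker function of weight $l$ for $\tau_\infty$, with
\[
 \varphi(x+iy):=y^{-l/2}W^{(0)}\big(\left[\begin{smallmatrix}y&x\\&1\end{smallmatrix}\right]\big)
 =y^{-l/2}W_{l/2,\vartheta}(4\pi y)\,\be(x)\qquad(y>0).
\]
Here $W_{l/2,\vartheta}$ is the classical Whittaker function. Every generic $\tau_\infty$ has such vectors. Let $\kappa=l-\nu_1$, and let $v$ lie in the top space. By (\ref{Paction}), the function of weight $(\kappa;\nu)$ given for $y^*>0$ by
\begin{equation}\label{section}
 \varphi(z^*)\,\hgt(z)^{s-s_\kappa}\,v,\qquad s_\kappa=\kappa-\tfrac{l+n}2,
\end{equation}
has $K$-finite components in the Whittaker realization of $I_\infty(s)$. Taking $v=a(g)$ and summing over $\bt(\Q^\times)$, we obtain a $P(\Q)$-invariant section $f$. We denote its Eisenstein series by $E(s,f)$.

\subsection{The unramified integrals}\label{unram}
Let $w=\bt(N)w_1w_0$, where $w_1$ is the Weyl element of ${\rm SL}_2\subset P$. Let $p$ be an odd prime at which all data are unramified. Let $\Pi$ be an unramified representation of $H(\Q_p)$ or of $T'(\Q_p)$, and let $v\in\Pi$ and $a\in I_p(s)$ be spherical. Let $\mathfrak b$ be a $T(\Q_p)$-invariant pairing on $\Lambda_p\times\Pi$, which in the first case transforms under $\bn(u)$ by $\psi(-(\xi,u))$. The two local integrals
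\[
 \int_{R\backslash H}\mathfrak b(a(h),hv)\,dh,\qquad
 \int_{T\backslash T'}\int_{U'/\Q_pe_{-2}}\mathfrak b(a(w\bn(u)h),hv)\,\psi(-(\xi,u))\,du\,dh
\]
are both equal to $\mathfrak b(a(1),v)$ times the Euler factor at $p$ of
\begin{equation}\label{ratio}
 \cL(s,\Pi)=\frac{L(s+\frac12,\Pi\times\tau)}{L(s+1,\Lambda\times\tau)\,L(2s+1,\tau,\varrho_n)}.
\end{equation}
Here $\varrho_n=\wedge^2$ for odd $n$ and $\varrho_n={\rm Sym}^2$ for even $n$. See \cite{GPR} and Sect.\ 4 of \cite{JZ}.

\section{Archimedean theory and the integral representation}
\subsection{Two integrals attached to the light cone}
For $\mu$ interlacing $\lambda$, put
\[
 \Gamma_{\lambda\mu}(\alpha)=\frac{\prod_{i\ge1}\Gamma(\alpha+a_i)\Gamma(\alpha-a_i)}{\prod_i\Gamma(\alpha+\frac12+c_i)\Gamma(\alpha+\frac12-c_i)},\qquad
 R_{\lambda\mu}=\frac{\Gamma_{\lambda\mu}}{\Gamma_{00}},
\]
\[
 \gamma_{\lambda\mu}(\alpha)=\pi^{\frac{n-1}2}\,\frac{\Gamma(\alpha-\frac n2+1)}{\Gamma(\alpha+\frac12)}\,R_{\lambda\mu}(\alpha).
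\]
Then $R_{\lambda\mu}\in\Q(\alpha)$, and its zeros and poles lie in $[1-a_1,a_1]$.

\begin{lemma}\label{cone}
i) Let ${\rm Re}(\alpha)>a_1$, and let $g(Y)Y^{2\alpha-1}$ be integrable on $\R_{>0}$. Then $\int_{\mathcal C}g((\xi,y))(y,y)^{\alpha-n/2}r_\xi r_y\,dy$ acts on $\rho_\mu\subset\rho_\lambda$ by
\[
 |\det U|^{-1/2}N^{-\alpha}\gamma_{\lambda\mu}(\alpha)\int_0^\infty g(Y)Y^{2\alpha-1}\,dY.
\]
ii) Let $n\ge3$, and let $\kappa>|\lambda_1|+n-1$ be an integer. Then
\[
 \int_{U_\R+i\xi}(z,z)^{-\kappa}\,r_zr_\xi\,\be(-(\xi,z))\,dx
\]
converges absolutely on $\rho_\lambda$. It acts on $\rho_\mu$ by a non-zero rational multiple of $\dd(U)\dd(W)\pi^{2\kappa-[(n-1)/2]}$, which does not depend on the signs of the $\lambda_i$ and $\mu_i$.
\end{lemma}
{\bf Proof.} Both operators commute with $T(\R)$, so it is enough to compute the normalized trace of their $\mu$-block.

i) Write $y=YN^{-1/2}(N^{-1/2}\xi+u)$ with $u\in W_\R$ and $|u|=\tanh\theta$. Then $r_\xi r_y$ is a hyperbolic rotation through $2\theta$. The normalized trace of its $\mu$-block, averaged over $\pm u$, is $p(\cosh^2\theta)$ for a polynomial $p$ of degree at most $|\lambda_1|$. We have
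\[
 \cosh^2\theta=\frac{(\xi,y)^2}{N(y,y)}=\frac1{1-|u|^2}.
\]
The variables $Y$ and $u$ separate. If $p$ is replaced by $X^q$, the $u$-integral is
\[
 \int_{|u|<1}(1-|u|^2)^{\alpha-n/2-q}\,du=\gamma_{00}(\alpha)\,b_q(\alpha),\qquad
 b_q(\alpha)=\frac{(\frac12-\alpha)_q}{(\frac n2-\alpha)_q}.
\]
On the other hand, consider for ${\rm Re}(\alpha)<\frac12$ the integral
\[
 \int_0^{\pi/2}p(\cos^2\theta)\cos^{-2\alpha}\theta\,\sin^{n-2}\theta\,d\theta.
\]
Here too, the value for $X^q$ is $b_q(\alpha)$ times the value for $1$. Since $p(\cos^2\theta)$ is the corresponding trace for a rotation through $2\theta$, this integral is Harish-Chandra's $C$-function of $\SO(n,1)$ for the $K$-type $\lambda$ and the $M$-type $\mu$, at $\zeta=\frac12-\alpha$. By \cite{EKM} it equals
\[
 \frac{\prod_i\Gamma(\zeta+c_i)\Gamma(\zeta-c_i)}{\prod_{i\geq1}\Gamma(\zeta+\frac12+a_i)\Gamma(\zeta+\frac12-a_i)}
\]
times a function independent of $\lambda$ and $\mu$. (For $n=2$ this is Cauchy's beta integral.) By the reflection formula, the linear map $X^q\mapsto b_q$ therefore sends $p$ to $R_{\lambda\mu}$. This proves i).

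ii) Write $z=(x_0+i)\xi+u$ with $u\in W_\R$. Let $A\ge B\ge1$ be the two numbers $\big|x_0+i\pm N^{-1/2}|u|\big|$. The reflection $r_z$ has at most one singular value greater than $1$, and it is $O(A/B)$. The integrand is thus $O((AB)^{-\kappa}(A/B)^{|\lambda_1|})$. The density in $x_0$ and $|u|$ is $O(A^{n-2})$, so the integral converges absolutely.

For $\lambda=0$ the assertion follows from i), with $g(Y)=e^{-Y}$ and $\alpha=\kappa$, by Fourier inversion and (\ref{disc}). In general put $\alpha=\frac n2-\kappa$, and let $F_q(\eta)$ be the Fourier--Laplace transform of $(z,z)^{-\kappa-q}$. It is homogeneous of degree $2q-2\alpha$. The formula $\square(z,z)^\beta=4\beta(\beta+\frac n2-1)(z,z)^{\beta-1}$ gives
\[
 F_q(\xi)=\frac{(2\pi i)^{2q}N^q}{4^q(\alpha-\frac n2-q+1)_q(\alpha-q)_q}\,F_0(\xi).
\]
Multiplication by $(\xi,z)^{2q}$ corresponds to differentiation in the direction $\xi$. By homogeneity it multiplies $F_q(\xi)$ by $(2\pi i)^{-2q}(2\alpha-2q)_{2q}$. So $X^q$ again contributes $b_q(\alpha)$, and the scalar we want is $R_{\lambda\mu}(\alpha)F_0(\xi)$. It is non-zero because $\alpha<-a_1$.\qed

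\subsection{The function $W^\#$ and the local integral}
Let $j_0=\max(0,k+|\lambda_1|-l)$, $\kappa=k-j_0$ and $\nu=(l-\kappa,\mu)$. Then $\rho_\lambda$ occurs in $\rho_\nu$. By Sect.\ \ref{induction}, every $T$-embedding $\iota:\rho_\mu\to\rho_\lambda$ is the restriction to the top space of an $\SO(U)$-map $\rho_\nu\to\rho_\lambda$. With $Z_0=Z(i\xi)$, the function
\[
 \beta(g)=\frac{(e_1\wedge e_2,\;g(\bar Z_0\wedge\epsilon))}{(e_1\wedge e_2,\;g(Z_0\wedge\bar Z_0))}
\]
is smooth and $K$-finite on $P(\R)\backslash G(\R)$. On $H(\R)$ it is a non-zero multiple of the weight one function $(\xi,y)^{-1}$.

Regard (\ref{section}) as a function on $G(\R)$, map it to $\rho_\lambda$, and multiply it by $\beta^{j_0}$. After scaling we obtain a $K$-finite section $W^\#$, with values in ${\rm Hom}(\rho_\mu,\rho_\lambda)$, whose restriction to $H(\R)$ has weight $(k;\lambda)$ and is given for $y\in\mathcal C$ by
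\begin{equation}\label{Wsharp}
 W^\#(z,s)=\varphi((\xi,z))\,(\xi,y)^{-j_0}\,\hgt(z)^{s-s_\kappa}\,\iota.
\end{equation}
The archimedean zeta integral $Z_\infty(s)$ is defined by
\[
 \int_{\mathcal C}r_\xi r_y\,W^\#(iy,s)\,e^{-2\pi(\xi,y)}(y,y)^{k-n}\,dy=Z_\infty(s)\,\iota.
\]

\begin{theorem}\label{arch}
Put $\alpha=s+\frac l2+j_0$. For large ${\rm Re}(s)$,
\[
 Z_\infty(s)=\frac{\gamma_{\lambda\mu}(\alpha)}{|\det U|^{1/2}N^\alpha(4\pi)^{s+a_0}}\cdot
 \frac{\Gamma(s+\frac12+a_0+\vartheta)\,\Gamma(s+\frac12+a_0-\vartheta)}{\Gamma(s+1+a_0-\frac l2)}.
\]
\end{theorem}
{\bf Proof.} The exponent of $(y,y)$ in the integrand is $s-s_\kappa+k-n=\alpha-\frac n2$, so Lemma \ref{cone} i) applies. The remaining integral is
\[
 \int_0^\infty W_{l/2,\vartheta}(4\pi Y)e^{-2\pi Y}Y^{s+a_0-1}\,dY,
\]
the classical Mellin transform of the Whittaker function.\qed

For a Siegel modular form of weight $(k_1,k_2)$ with trivial central character, we have $k=\frac{k_1+k_2}2$, $\lambda=\frac{k_1-k_2}2$ and
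\[
 \gamma_{\lambda\mu}(\alpha)=\pi\,\frac{\Gamma(\alpha+\lambda+\frac12)\Gamma(\alpha-\lambda-\frac12)}{\Gamma(\alpha+\frac12+\mu)\Gamma(\alpha+\frac12-\mu)}.
\]
Up to normalizations, the case $\lambda=0$ is the theorem in Sect.\ 4.4 of \cite{PS}, where our $s$ is called $3s$.

\subsection{The global integral representation}
\begin{theorem}\label{global}
Let $\Phi$ be a cuspidal eigenform of weight $(k;\lambda)$ and any level, with Bessel datum $(\xi,\Lambda)$. Let $\tau$ be any cuspidal, automorphic representation of $\GL_2(\A)$, normalized as in Sect.\ \ref{induction}. For every sufficiently large $S$ there is a holomorphic section $f$ with archimedean component $W^\#$ such that
\[
 \la E(s,f),\Phi\ra=Z_S\,Z_\infty(s)\,\cL^S(s,\Phi),
\]
where $Z_S$ is a non-zero constant and $\cL$ is as in (\ref{ratio}).
\end{theorem}
{\bf Proof.} The series runs over the isotropic planes in $V'$. Those contained in $V$ contribute nothing, because $\Phi$ is cuspidal. The others form one $H(\Q)$-orbit, with stabilizer $H\cap P=\bt(\GL_1)R$. We unfold this orbit and the sum over $\bt(\Q^\times)$, integrate over $U(\Q)\backslash U(\A)$, and apply Sect.\ \ref{unram}. Since $\la v,v'\ra_y=\la r_\xi r_yv,v'\ra_\xi$, this gives the asserted formula with
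\begin{equation}\label{ZS}
 Z_S=\int_{R(\Q_S)\backslash H(\Q_S)}\int_{T(\Q)\backslash T(\A_f)}\la\iota\,a(th),a_\Phi(\xi,th)\ra_\xi\,dt\,dh.
\end{equation}
Here $\Q_S$ is the product over the finite places in $S$.

The set $PH$ is open, $H\cap P$ maps onto the mirabolic subgroup of $\GL_2$, and the Kirillov model contains $C_c^\infty(\Q_S^\times)$. Hence the restriction of $a$ to $H(\Q_S)$ can be any smooth $R$-equivariant function of compact support modulo $R$, chosen independently of $s$. A suitable function supported near $Rh_0$ makes $Z_S\ne0$.\qed

\section{An application: special values}
\subsection{Preliminaries}
From now on, $\Psi=\sum b_jq^j$ is a primitive cusp form of weight $l\ge2$, level $M$ and character $\chi$. Put $b=\frac{l-1}2$, and normalize $\tau$ by $L(s,\tau)=\sum b_jj^{-s-b}$. We rescale $W^{(0)}$ so that $\varphi=\be$. Let $G(\chi)=\sum\chi_0(a)\be(a/c)$, where $\chi_0$ is the primitive character, of conductor $c$, attached to $\chi$. Put
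\[
 \la\Psi,\Psi\ra=\int_{\Gamma_1(M)\backslash\mathfrak H}|\Psi|^2y^{l-2}\,dx\,dy,\qquad
 \Omega(m)=i^l\pi^{2m+l-1}G(\chi)\la\Psi,\Psi\ra,
\]
where $\mathfrak H$ is the upper half plane.

We write $A\sim B$ if every $\sigma$ maps $A/B$ to the same quotient formed with the conjugate data. For $m\in b+\frac n2+\Z$ with $1\le m\le b$ we have
\begin{equation}\label{sturm}
 L^S(2m,\tau,\varrho_n)\sim i^l\pi^{2m}G(\chi)\cdot\begin{cases}1&n\text{ odd},\\ \Omega(m)&n\text{ even}.\end{cases}
\end{equation}
The first case is the classical formula for $L(2m,\chi)$, and the second is Sturm's theorem \cite{St}. We always put $s_0=m-\frac12$. Since $s_0+\frac n2\in\frac l2+\Z$, the formula $a^\sigma(g)=\sigma(a(\bt(u_\sigma)^{-1}g))$ maps $I_f(s_0)$ onto the corresponding space for $\Psi^\sigma$ and $\Lambda^\sigma$.

By \emph{weak transfer} we mean the following statement. Every discrete automorphic representation of a special orthogonal group has the infinitesimal character, and almost all the Satake parameters, of an isobaric sum of unitary discrete automorphic representations of general linear groups. This is deduced in \cite{Sn} from the stable twisted trace formula, subject to the twisted weighted fundamental lemma. We call $m\ge1$ \emph{admissible for $n$} if one of the following holds.
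\begin{description}
 \item[(a)] $\tau$ is not self-dual.
 \item[(b)] $m\ge\frac{n+1}2$.
 \item[(c)] $m\ge\frac32$, and weak transfer holds.
\end{description}
If $m$ is admissible for $n$, then $m+\frac12$ is admissible for $n-1$.

\begin{lemma}\label{sep}
Let $m$ be admissible for $n$, and let $c_i<b$ for all $i$. Then no discrete automorphic representation of $G(\A)$ has the Satake parameters of $I(s_0)$, or of $I(-s_0)$, at almost all primes. In particular, $E(s,f)$ is holomorphic at $s_0$ for all $f$, and $f\mapsto E(s_0,f)$ is an intertwining map.
\end{lemma}
{\bf Proof.} Replacing $\tau$ by its dual if necessary, we need only consider $I(s_0)$. Its Satake parameters are those of $\Lambda_p$ together with $(\alpha_pp^{-s_0})^{\pm1}$ and $(\beta_pp^{-s_0})^{\pm1}$. Here $\alpha_p,\beta_p$ are the parameters of $\tau_p$, which have absolute value $1$ by Deligne's theorem. Suppose that $\Pi$ is discrete and has these parameters.

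(a) The parameters of the unitary representations $\Pi_p$ and $\Lambda_p$ are stable under $x\mapsto\bar x^{-1}$. Since $s_0>0$, this forces $\{\alpha_p,\beta_p\}=\{\alpha_p^{-1},\beta_p^{-1}\}$. So $\tau$ is self-dual.

(b) Let $G$ split at $p$. The exponent $s_0$ is repeated, so $\Pi_p$ is not a character. By the Howe--Moore theorem its matrix coefficients vanish at infinity. The sum of its two largest exponents is therefore less than the corresponding sum $\frac{n+1}2+\frac{n-1}2$ for the trivial representation. So $2s_0<n$.

(c) In the cuspidal support of a sum of unitary discrete representations, $\tau|\cdot|^{s_0-1}$ occurs at least as often as $\tau|\cdot|^{s_0}$, because $s_0\ge1$. By strong multiplicity one, $\tau|\cdot|^{s_0-1}$ must occur in the transfer of $\Lambda$. So $b+s_0-1$ is one of the $c_i$.

Each case contradicts the hypothesis. Finally, the leading coefficient of $E(s,f)$ at a pole $s_0>0$ would be square-integrable.\qed

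\subsection{Definite groups}
We need the values of the denominator in (\ref{ratio}). The following result is essentially that of Furusawa and Morimoto \cite{FM}, and the induction is theirs. We give a proof in order to have it in the required range.

\begin{proposition}\label{definite}
Let $W'$ be negative definite of dimension $n\ge1$, and let $\Lambda'$ be an automorphic representation of $\SO(W')$ of weight $\mu'$. Let $m\in b+\frac n2+\Z$ be admissible for $n$, with $m\le b-|\mu_1'|-\frac n2+1$. For large $S$, the function $L^S(s,\Lambda'\times\tau)$ is holomorphic at $m$, and
\[
 L^S(m,\Lambda'\times\tau)\sim\dd(W')\,\Omega(m)^{[n/2]}.
\]
\end{proposition}
{\bf Proof.} For $n=1$ the $L$-function is $1$. Let $n\ge2$. Write $W'=W\oplus\Q\epsilon$, put $N=-(\epsilon,\epsilon)$, and form $V'$ as in Sect.\ \ref{induction}. Choose $\phi\in\Lambda'$ whose restriction to $T(\A_f)$ has a non-zero component in some $\Lambda$, of weight $\mu$. The induction hypothesis applies to $\Lambda$ and $m+\frac12$. Together with (\ref{sturm}) it gives
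\begin{equation}\label{denom}
 \dd(W)\,\pi^{-[\frac{n-1}2]}L^S(m+\tfrac12,\Lambda\times\tau)\,L^S(2m,\tau,\varrho_n)\sim i^l\pi^{2m}G(\chi)\,\Omega(m)^{[n/2]}.
\end{equation}

We use (\ref{section}) with $\kappa=b+m+\frac n2$, so that $s_\kappa=s_0$. Then $\nu_1\ge|\mu_1'|$, and we regard $\rho_{\mu'}$ as a subspace of $\rho_\nu$. By Lemma \ref{sep}, $E_a=E(s_0,f)$ is a holomorphic modular form. Its constant term along $P$ is a holomorphic function of $z^*$ with values in the top space. By (\ref{Paction}) it has no component of exponent $-s_0$, so it equals $f$. This constant term consists of the Fourier terms indexed by $\Q e_2$. Hence $(E_a)^\sigma-E_{a^\sigma}$ is a cusp form, and Lemma \ref{sep} shows that
\begin{equation}\label{Eequi}
 (E_a)^\sigma=E_{a^\sigma}.
\end{equation}

Next we compute the $\xi$-th Fourier coefficient. Only the planes not orthogonal to $e_1$ contribute. They form one orbit under $T'\bn(U')$, represented by $w$, with stabilizer $T\bn(\Q e_{-2})$. Unfolding and applying Sect.\ \ref{unram}, we get
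\begin{equation}\label{period}
 \int_{T'(\Q)\backslash T'(\A_f)}\la a_{E_a}(\xi,h),\phi(h)\ra_\xi\,dh=\mathcal J\,\cL^S(s_0,\Lambda')\,Z_S(a,\phi),
\end{equation}
where
\[
 Z_S(a,\phi)=\int_{(T\backslash T')(\Q_S)}\int_{(U'/e_{-2})(\Q_S)}\int_{T(\Q)\backslash T(\A_f)}
 \la a(tw\bn(u)h),\phi(th)\ra_\xi\,\psi(-(\xi,u))\,dt\,du\,dh.
\]
Here the $S$-component of $a$ is supported near $w$ in the open orbit, and is chosen so that $Z_S(a,\phi)$ is a non-zero finite sum. The scalar $\mathcal J$ is the archimedean integral over $U'_\R/\R e_{-2}$, which we now evaluate.

By (\ref{inv}) and (\ref{Paction}),
\[
 \big((z^*)^{-l}v\big)|w_1w_0=\pm\big(\tfrac12(z,z)\big)^{-\kappa}r_zr_\xi v.
\]
Integrating this over $\R e_{-2}$ against $\be(-(\xi,z))$ replaces $(z^*)^{-l}$ by
\[
 (-2\pi i)^lN^{l-1}\be(Nz^*)/(l-1)!.
\]
So $(2\pi i)^l\mathcal J$ is a non-zero rational multiple of the scalar in Lemma \ref{cone} ii), taken for $U'$, $\nu$ and $\mu'$. That lemma applies because $\kappa-\nu_1=n+2s_0>n$. Thus
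\[
 \mathcal J\in\Q^\times\,i^l\,\dd(W)\dd(W')\,\pi^{2m+[(n-1)/2]},
\]
and the archimedean integral converges absolutely at $s_0$. Since $\hgt$ is bounded on $w(U'_\R+i\xi)$, the integral is holomorphic for ${\rm Re}(s)>s_0$ and continuous up to $s_0$. This justifies (\ref{period}) by analytic continuation, and shows that $\cL^S(s,\Lambda')$ is holomorphic at $s_0$.

Finally, $\bt(u)w\bt(u)^{-1}w^{-1}$ is the scalar $u$ in $\GL_2$, which for $u\in\hat\Z^\times$ acts in $\tau$ by $\chi(u)^{-1}$. Let $a'$ be the right translate of $a^\sigma$ by $\bt(u_\sigma)$. Then
\[
 \sigma(Z_S(a,\phi))=\chi^\sigma(u_\sigma)^{-1}Z_S(a',\phi^{\sigma'}).
\]
By (\ref{gal}) and (\ref{Eequi}), $\sigma$ maps the left side of (\ref{period}) to the same expression for $a'$ and $\phi^{\sigma'}$. Since $\sigma(G(\chi))=\chi^\sigma(u_\sigma)^{-1}G(\chi^\sigma)$, we obtain $\mathcal J\cL^S(s_0,\Lambda')\sim G(\chi)^{-1}$. Now use (\ref{denom}).\qed

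\subsection{A differential operator}
We return to $\Phi$ and a Bessel datum $(\xi,\Lambda)$. Let $m$ satisfy (\ref{range}) and be admissible for $n$. For the rest of the paper put
\[
 \kappa=b-m+\tfrac n2+1,\qquad\nu=(l-\kappa,\mu),\qquad\kappa'=n+1-\kappa,\qquad d=b-m-a_0\ge0.
\]
Then $s_\kappa=-s_0$ and $\nu_1=2m-\kappa'$, and $\lambda$ interlaces $\nu$. For a tensor $v$ put $v^\vee=(-r_\xi)\bar v$. Thus $\rho^\vee$ is dual to $\rho$, and $\la v',v\ra_y=(v',r_yr_\xi v^\vee)$. For a polynomial $D$ on $U'_\C$, define $D(\partial)$ by $D(\partial)e^{(\eta,z)}=D(\eta)e^{(\eta,z)}$.

\begin{lemma}\label{operator}
There is a homogeneous polynomial $D$ of degree $d$ on $U'_\C$, with values in ${\rm Hom}(\rho_\nu^\vee,\rho_\lambda^\vee)$, such that the following hold.

i) The map $F\mapsto D(\partial)F|_{\mathfrak h}$ intertwines the actions of $H(\R)$ in weights $(\kappa';\nu^\vee)$ and $(n-k;\lambda^\vee)$.

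ii) The $T$-map $\iota$ from the top space to $\rho_\lambda$ defined by $(\iota v)^\vee=D(e_{-2})v^\vee$ is injective.
\end{lemma}
{\bf Proof.} Let $\mathcal M(\kappa';\nu^\vee)$ be the generalized Verma module of $G$ dual to the Taylor series of holomorphic functions of that weight. Operators as in i) correspond to homomorphisms of ${\rm Lie}(H)$-modules
\[
 \mathcal M_H(\kappa'+d;\lambda^\vee)\longrightarrow\mathcal M(\kappa';\nu^\vee);
\]
see \cite{KP}. The order of the normal derivative filters the right side, with quotients $\mathcal M_H(\kappa'+i;\lambda')$, where $i\ge0$ and $\lambda'$ interlaces $\nu^\vee$. If $\kappa'$ is replaced by a transcendental number, the Casimir operator separates the values of $i$, so a non-zero homomorphism exists. Homomorphisms are the solutions of finitely many linear equations which depend polynomially on $\kappa'$. Hence a non-zero one exists for every $\kappa'$. Fix one.

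We claim that its image lies in no proper ${\rm Lie}(G)$-submodule. The infinitesimal character of $\mathcal M(\kappa';\nu^\vee)$ is $(-(b-s_0);\,b+s_0,c_1,\ldots)$, where $c_i<b-s_0$. A composition factor of a proper submodule is a quotient of some $\mathcal M(\kappa'';\nu'')$ with $\kappa''>\kappa'$ and the same infinitesimal character. There are two possibilities: either $\kappa''-\frac{n+1}2\ge b-s_0$, or both $b+s_0$ and $b-s_0$ are contributed by $\nu''$. In both cases the filtration shows that every infinitesimal character of $H$ occurring in $\mathcal M(\kappa'';\nu'')$ has an entry greater than $b-s_0$. But the entries for $\mathcal M_H(n-k;\lambda^\vee)$ are $\pm a_0,\pm a_1,\ldots$, and by (\ref{range}) these are at most $b-m$. This proves the claim.

Suppose ii) fails. Then $\iota=0$, so our operator kills all the functions $F(z)=\phi((e_{-2},z))v^\vee$ with $\phi$ holomorphic and $v$ in the top space. Let $P'$ be the stabilizer of the plane spanned by $e_1$ and $e_{-2}$. As in (\ref{Paction}), the span of these functions is stable under $P'(\R)^0$. So the operator kills $F|g$ for all $g$ in the open set $P'(\R)^0H(\R)^0$. The image of our homomorphism therefore annihilates all translates of $F$. For $F\neq0$ this annihilator is a proper submodule, a contradiction.\qed

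\subsection{Coherent cohomology and the boundary}\label{coh}
Let $X$ be a smooth projective toroidal compactification, over $\Q$, of the Shimura variety of $G$ of a small level. Let $\Delta$ be its boundary divisor. Let $\cE$ and $\cE'$ be the canonical extensions of the bundles of weights $(\kappa;\nu)$ and $(\kappa';\nu^\vee)$. Each $\sigma$ maps their cohomology to that of the conjugate bundles, compatibly with Hecke operators and with (\ref{gal}). We use the following results of Harris.
\begin{description}
\item[(H1)] The Dolbeault complexes of slowly increasing and of rapidly decreasing forms compute $H^*(X,\cE')$ and $H^*(X,\cE(-\Delta))$, respectively. Serre duality between $H^1(X,\cE(-\Delta))$ and $H^n(X,\cE')$ is given by $\{\alpha,\omega\}=\int\alpha\wedge\omega\wedge dz$, and commutes with $\sigma$ (\cite{H4}, Sect.\ 2 and 3). No power of $2\pi i$ appears, because the one in the trace map cancels the one in the rational differential $(2\pi i)^{n+1}dz$. The same holds for $H$.
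\item[(H2)] Every class in the image of $H^1(X,\cE(-\Delta))\to H^1(X,\cE)$ is represented by a square-integrable automorphic form (\cite{H4}, Theorem 5.3).
\item[(H3)] Equivariant holomorphic differential operators, and pullback to the Shimura variety of $H$, are algebraic and commute with $\sigma$. For compatible compactifications they respect canonical extensions (\cite{H2}, \cite{H3}).
\end{description}
By (H1) and (H3) there is a class $\eta_\Phi\in H^1(X,\cE(-\Delta))$ with
\begin{equation}\label{gysin}
 \{\eta_\Phi,\omega\}=\int_{H(\Q)\backslash\mathfrak h\times H(\A_f)}\Phi\cdot D(\partial/2\pi i)\,\omega\wedge dz
\end{equation}
for all $\omega\in H^n(X,\cE')$. Moreover, $\sigma(\eta_\Phi)$ is the class attached to $\Phi^\sigma$ and $D^\sigma$.

Let $\delta:H^0(\Delta,\cE)\to H^1(X,\cE(-\Delta))$ be the connecting map. Extend $|\hgt|$ to a $P(\Q)$-invariant function ${\rm Ht}$ on $\HH\times G(\A_f)$ by the Iwasawa decomposition. Let $\phi_B$ be a smooth function on $\R$, equal to $0$ below $B$ and to $1$ above $2B$. Part i) of the next lemma is close to the description of the Siegel operator in \cite{Ma}.

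\begin{lemma}\label{boundary}
i) An element of $H^0(\Delta,\cE)$ is given by a $P(\Q)$-invariant function $g$ on $\HH\times G(\A_f)$ which is a holomorphic cusp form of weight $l$ in $z^*$, with values in the top space.

ii) For large $B$, the class $\delta(g)$ is represented, up to sign, by $\bar\partial\tilde g$, where
\[
 \tilde g=\sum_{\gamma\in P(\Q)\backslash G(\Q)}\big(\phi_B({\rm Ht})\,g\big)|\gamma.
\]
\end{lemma}
{\bf Proof.} i) Over a one-dimensional cusp, the boundary is a family of abelian varieties with coordinates $z^*$ and $\zeta\in W_\C$. A section of $\cE$ on it is periodic in $\zeta$. Under $\zeta\mapsto\zeta+z^*u$, for $u$ in a lattice of $W$, it is multiplied by an element of the unipotent group which defines the top space. So it has polynomial growth in $\zeta$. Hence it is independent of $\zeta$ and takes values in the top space. By (\ref{Paction}) its weight is $\kappa+\nu_1=l$.

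Near a zero-dimensional cusp, $X$ is the quotient of an open subset of a toric variety by an arithmetic subgroup of $\SO(U')$, and the constant vectors trivialize $\cE$. A section on $\Delta$ is constant on the connected union of the compact strata. This constant is fixed by the arithmetic subgroup, so it is zero, because $\nu\ne0$. Hence $g$ is cuspidal and determines the section.

ii) Consider a Siegel set at the cusp $e_1$. There $e_1$ is, up to a bounded factor, a shortest lattice vector. An isotropic plane which does not contain $e_1$ is not orthogonal to it, since $U'$ has Witt index one. The height of a plane is the inverse length of its primitive Pl\"ucker vector. Contracting this vector with $e_1$ shows that such planes have bounded height. So for large $B$ only the planes through $e_1$ contribute to $\tilde g$.

Without the factor $\phi_B$, their contributions would add up to a convergent Fourier series supported on the isotropic vectors $\eta\in U'$. This series is a local holomorphic section of $\cE$ which restricts to $g$ on $\Delta$. The factor $\phi_B$ affects the term of index $\eta$ only where $(\eta,y)\gg(y,y)$. Thus $\tilde g$ differs from a local holomorphic lift of $g$ by a function which is rapidly decreasing with all its derivatives. Now ii) follows from (H1).\qed

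\subsection{The Eisenstein series as a cohomology class}
Since $l\ge k+|\lambda_1|$ by (\ref{range}), we have $j_0=0$. Form $W^\#$ with the map $\iota$ of Lemma \ref{operator}. Let $f^\#$ be the section with archimedean part $W^\#$ and finite part $a\in I_f(s_0)$.

\begin{proposition}\label{key}
We have $\la E(s_0,f^\#),\Phi\ra\sim\pi^d\la\Psi,\Psi\ra$, where the conjugate data are $a^\sigma$, $\iota^\sigma$, $\Psi^\sigma$ and $\Phi^{\sigma'}$.
\end{proposition}
{\bf Proof.} In this proof, $\doteq$ denotes equality up to a factor in $\Q^\times$ which is the same for all conjugate data.

\emph{Step 1: a closed form.} Let $f=F\cdot|\hgt|^{2s_0}$ be the section of weight $(\kappa;\nu)$ at $s_0$ obtained from (\ref{section}) and $a$. Here $F$ is a holomorphic cusp form in $z^*$ with values in the top space. The translations in the direction $e_2$ form the center of the unipotent radical of $P$, and $P$ acts on them by $\det$. So the antiholomorphic vector field $\hgt\cdot\bar\partial_{e_2}$ is $P(\R)$-invariant. Define a $(0,n)$-form $\omega_f$ of weight $(\kappa';\nu^\vee)$ by requiring
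\[
 \alpha\wedge\omega_f\wedge dz=i^{n+1}\la\alpha(\hgt\cdot\bar\partial_{e_2}),f\ra_y\,(y,y)^{\kappa-n-1}\,dx\,dy
\]
for all $(0,1)$-forms $\alpha$ of weight $(\kappa;\nu)$. As functions on $G(\A)$, the coefficients of $\omega_f$ are $K$-finite vectors in the complex conjugate of $I(s_0)$. Explicitly, for $y^*>0$,
\[
 \omega_f\doteq Q(y)F^\vee\cdot(e_2\lrcorner\,d\bar z),\qquad Q(y)=(y^*)^{-2m}(y,y)^{\nu_1}r_yr_\xi.
\]
Let $y'\in y+\R e_2$. Then $r_yr_{y'}$ multiplies $e_2$ by $(y,y)/(y',y')$ and is trivial on $e_2^\perp/e_2$. Hence $Q(y')v^\vee=Q(y)v^\vee$ for $v$ in the top space, and so $\bar\partial\omega_f=0$. By Lemma \ref{sep}, the Eisenstein series $\omega$ of $\omega_f$ is closed as well. It defines a class in $H^n(X,\cE')$.

\emph{Step 2: its derivative along $\mathfrak h$.} Since $\nu_1=2m-\kappa'$, formula (\ref{inv}) gives the identity of rational functions
\[
 Q(z)v^\vee\doteq\big((e_{-2},z)^{-2m}v^\vee\big)\big|w_0\qquad\text{in weight }(\kappa';\nu^\vee).
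\]
We have $w_0\in H(\Q)$. By Lemma \ref{operator} we may differentiate first and apply $w_0$ afterwards. For $z\in U_\C$ this yields
\[
 D(\partial)Q(z)v^\vee\doteq(\xi,z)^{-2m-d}(z,z)^{\nu_1}r_zr_\xi(\iota v)^\vee.
\]
The function $F^\vee$ is antiholomorphic, and $\partial_z/2\pi i$ acts on functions of $y$ as $-\partial_y/4\pi$. Also $\nu_1=2m+d+k-n$, and at $s_0$ the exponent of $\hgt$ in (\ref{Wsharp}) is $2m+d$. Therefore, on $\mathfrak h$,
\[
 \Phi\cdot D(\partial/2\pi i)\,\omega_f\wedge dz\doteq i^n\pi^{-d}\la\Phi,f^\#\ra_y\,(y,y)^{k-n}\,dx\,dy.
\]
This is a pointwise identity, valid with any vector in place of $\Phi$. Our operator acts on functions on $G(\R)$ through the enveloping algebra. So the identity says that two smooth vector-valued sections of $I(s_0)$ agree on $H(\R)\times G(\A_f)$. Since $P(\R)H(\R)$ is dense in $G(\R)$, they are equal, and so are their Eisenstein series. By (\ref{gysin}),
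\begin{equation}\label{first}
 \{\eta_\Phi,\omega\}\doteq i^n\pi^{-d}\la\Phi,E(s_0,f^\#)\ra.
\end{equation}

\emph{Step 3: its pairing with boundary classes.} Let $g$ be as in Lemma \ref{boundary}. Unfolding $\tilde g$ expresses $\{\delta(g),\omega\}$ as the integral of $\bar\partial\phi_B({\rm Ht})\,g$ against the constant term of $\omega$ along $P$. This constant term is the sum of $\omega_f$ and a term of exponent $-s_0$. The contribution of the latter is $O(B^{-2s_0})$, and we let $B\to\infty$.

For $v,v'$ in the top space,
\[
 \la v,v'\ra_y=\big((y^*)^2/N(y,y)\big)^{\nu_1}\la v,v'\ra_\xi.
\]
Integration in the direction $\C e_2$ removes the cut-off and gives a factor in $i\Q^\times$. Integration over the abelian varieties gives a rational multiple of $(y^*)^{n-1}$. The total exponent of $y^*$ is $2\nu_1-2m+n-1=l-2$. Hence
\begin{equation}\label{second}
 \{\delta(g),\omega\}\doteq i^n\la g,F\ra.
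\end{equation}
Here $\la g,F\ra$ is the Petersson product of weight $l$ on $\GL_2$, averaged over $T(\Q)\backslash T(\A_f)$ and a maximal compact subgroup of $G(\A_f)$. These averages are finite sums with rational coefficients.

If $g_1$ is any elliptic cusp form of weight $l$, and $F_1$ is one which belongs to $\tau$, then
\[
 \sigma\big(\la g_1,F_1\ra/\la\Psi,\Psi\ra\big)=\la g_1^\sigma,F_1^{\sigma'}\ra/\la\Psi^\sigma,\Psi^\sigma\ra.
\]
Indeed, both sides vanish if $g_1$ is orthogonal to $\tau$. On $\tau$ they are proportional by Schur's lemma, and they agree at $g_1=F_1=\Psi$. The same formula therefore holds for $\la g,F\ra$.

\emph{Step 4: conclusion.} The linear form $\{\,\cdot\,,\omega\}$ transforms under the spherical Hecke algebra with the eigenvalues of $I(-s_0)$. By (H2) and Lemma \ref{sep}, there is a Hecke operator $\mathcal T$ which has eigenvalue $1$ on $I(-s_0)$ and kills the image of $H^1(X,\cE(-\Delta))$ in $H^1(X,\cE)$. By exactness, $\mathcal T\eta_\Phi=\delta(g)$ for some $g$. Now (\ref{first}) and (\ref{second}) give
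\[
 \la\Phi,E(s_0,f^\#)\ra\doteq\pi^d\la g,F\ra.
\]
We also have $\mathcal T^\sigma\sigma(\eta_\Phi)=\delta(g^\sigma)$. So the same identity holds for $\Phi^\sigma$, $g^\sigma$, $a^{\sigma'}$ and $D^\sigma$. The embedding attached to $D^\sigma$ is $\iota^{\sigma'}$. Apply the last formula of Step 3, take complex conjugates, and exchange $\sigma$ with $\sigma'$. Since $\Psi^{\sigma'}=\Psi^\sigma$, the proposition follows.\qed

\subsection{The special values}
\begin{theorem}\label{main}
Let $V$ be an isotropic quadratic space over $\Q$ of signature $(2,n)$, $n\ge2$. Let $\Phi$ be a holomorphic cuspidal eigenform on $\SO(V)$ of any weight $(k;\lambda)$ and any level. Let $\Psi$ be a primitive cusp form of weight $l$, any level and any character $\chi$, with associated representation $\tau$. Let $m$ satisfy (\ref{range}) and one of the conditions {\rm (a)}, {\rm (b)}, {\rm (c)}. Then, for all sufficiently large $S$, the function $L^S(s,\Phi\times\tau)$ is holomorphic at $m$, and
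\[
 A(m,\Phi,\Psi)=\frac{L^S(m,\Phi\times\tau)}{\dd(V)\,\Omega(m)^{[n/2]+1}}
\]
satisfies $\sigma(A(m,\Phi,\Psi))=A(m,\Phi^\sigma,\Psi^\sigma)$ for all $\sigma\in{\rm Aut}(\C)$. In particular, it lies in the number field generated by the Hecke eigenvalues of $\Phi$ and $\Psi$.
\end{theorem}
{\bf Proof.} Choose a Bessel datum, and take $f^\#$ as in Theorem \ref{global}, with $\iota$ from Lemma \ref{operator}. We have $\vartheta=b$, and we have divided $W^{(0)}$ by $(4\pi)^{l/2}$. So Theorem \ref{arch} gives
\[
 Z_\infty(s_0)=\frac{\gamma_{\lambda\mu}(m+b)\,\Gamma(m+b+a_0)}{|\det U|^{1/2}N^{m+b}(4\pi)^{m+b+a_0}}.
\]
Here $m+b\in\frac n2+\Z$ exceeds $a_1$, and $m+b+a_0=l-1-d$ is a positive integer. By (\ref{disc}),
\[
 Z_\infty(s_0)\in\Q^\times\,\dd(V)\dd(W)\,\pi^{[(n-1)/2]-l+1+d}.
\]
This number is the same for all conjugate data.

The integral (\ref{ZS}) is a finite sum. By (\ref{gal}) and the substitution $h\mapsto\bt(u_\sigma)h$, the automorphism $\sigma$ maps it to the same integral for $a^\sigma$, $\iota^\sigma$ and $\Phi^{\sigma'}$. Theorem \ref{global}, Lemma \ref{sep} and Proposition \ref{key} now show that $\cL^S(s,\Phi)$ is holomorphic at $s_0$, and that
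\[
 \cL^S(s_0,\Phi)\sim\dd(V)\dd(W)\,\pi^{l-1-[(n-1)/2]}\la\Psi,\Psi\ra.
\]
Since $\mu$ interlaces $\lambda$, Proposition \ref{definite} applies to $\Lambda$ at $m+\frac12$, so (\ref{denom}) holds. Multiplying, we obtain
\[
 L^S(m,\Phi\times\tau)\sim\dd(V)\,\pi^{l-1}\la\Psi,\Psi\ra\cdot i^l\pi^{2m}G(\chi)\,\Omega(m)^{[n/2]}=\dd(V)\,\Omega(m)^{[n/2]+1}.
\]
This is the assertion.\qed

{\bf Remark:} At a prime where $\Phi$ and $\Psi$ are unramified, $L_p(m,\Phi\times\tau)^{-1}\sim1$. Such a prime can be removed from $S$ whenever $L_p(m,\Phi\times\tau)$ is finite, for example if $\Phi$ is tempered at $p$.

For a Siegel cusp form with trivial central character and weight $(k_1,k_2)$, $k_1\ge k_2\ge2$, the theorem reads
\[
 L^S(m,\Phi\times\tau)\sim\pi^{4m+2l-2}\,G(\chi)^2\,\la\Psi,\Psi\ra^2,\qquad m\in\tfrac l2+\Z,\quad m\le\tfrac{l-k_1-k_2}2+1.
\]
This holds unconditionally for $m\ge2$, and for $m\ge1$ if $\tau$ is not self-dual.

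\end{document}
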